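# An elementary proof of energy quantization for Willmore surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bernard–Rivière energy quantization theorem for Willmore surfaces in $\mathbb R^m$. Rivière's potentials for dilations and rotations together form a conformal map whose mean curvature is at most $1$ and whose area dominates the Willmore energy. One differential inequality then shows that necks carry no energy. We use no Lorentz spaces, Wente inequalities, moving frames or three-circle theorems, and we prove the $\varepsilon$-regularity and removability statements that we need.

## 1. Introduction

Let $f$ be an immersion of a surface into $\mathbb R^m$, $m\ge3$, with second fundamental form $A$, mean curvature vector $H=\frac12\operatorname{tr}A$ and Gauss curvature $K$. Put
$$W(f)=\int|H|^2\,d\mathrm{vol},\qquad E(f)=\int|A|^2\,d\mathrm{vol}=4W(f)-2\int K\,d\mathrm{vol}.$$
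Willmore immersions are the critical points of $W$. A *branched Willmore immersion* is a continuous map that is a smooth conformal Willmore immersion off a finite, possibly empty, set. Near each point of that set we require $f_z=z^{d-1}\phi$, with $d\ge2$ an integer, $\phi$ Hölder continuous and $\phi(0)\ne0$.

We prove both parts of the main result of Bernard and Rivière [3].

**Theorem 1.** *Let $\Phi_k:\Sigma\to\mathbb R^m$ be Willmore immersions of a closed connected surface. Assume that $W(\Phi_k)$ is bounded and that the induced conformal classes stay in a compact subset of moduli space. Along a subsequence there are diffeomorphisms $\psi_k$, Möbius transformations $\Xi_k$ and smoothly convergent constant curvature metrics $g_k$ such that $\xi_k=\Xi_k\circ\Phi_k\circ\psi_k$ is $g_k$-conformal and the following hold.*

**(a)** *Off a finite set $S$, the $\xi_k$ converge in $C^\infty_{\rm loc}$ to a branched Willmore immersion $\xi_\infty:\Sigma\to\mathbb R^m$.*

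**(b)** *There are finitely many branched Willmore immersions $\eta_s,\zeta_t$ of $S^2=\mathbb C\cup\{\infty\}$ such that*
$$\lim_{k\to\infty}W(\Phi_k)=W(\xi_\infty)+\sum_sW(\eta_s)+\sum_t\big[W(\zeta_t)-4\pi\theta_t\big],$$
*where the integer $\theta_t\ge1$ is the density of $\zeta_t$ at a point of its image. Each of these spheres is the $C^\infty_{\rm loc}$ limit, on $\mathbb C$ minus a finite set, of maps $\Xi_k'\circ\xi_k\circ\varphi_k(z_k+r_kz)$. Here the $\varphi_k$ are convergent $g_k$-conformal charts, $\varphi_k(z_k)$ tends to a point of $S$, and $r_k\to0$. The map $\Xi_k'$ is composed of a translation and a dilation, followed in the case of $\zeta_t$ by one inversion.*

**(c)** *$W(\Phi_k)\to W(\xi_\infty)$ if and only if $\xi_k\to\xi_\infty$ in $C^\infty(\Sigma)$.*

Densities are counted with multiplicity. Our definition makes precise the phrase "smooth, possibly branched" of [3]. One cannot ask every bubble to be $C^\infty$ across a true branch point: Enneper's surface occurs as a bubble [11], and the expansion of its inversion contains a multiple of $\bar z^6/z$.

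### Earlier proofs

The proof in [3] uses $L^{2,1}$–$L^{2,\infty}$ duality, Coulomb frames, and Wente estimates on degenerating annuli. It also quotes $\varepsilon$-regularity, point removability and a Möbius normalization lemma. The first two of these are due to Kuwert–Schätzle [6] and Rivière [17].

The simplest earlier proof that I know of is that of Li and Yin [9], which Li and Qi [8] have placed in a general framework. It takes $\varepsilon$-regularity and the reduction to necks as given. It proves a weighted three-circle inequality for harmonic functions by Fourier expansion. It then transfers that inequality to $H$ by compactness, using residues to exclude the resonant modes, and iterates. Li and Yin also obtain a nearly optimal decay rate for $A$, which Theorem 1 does not need. See [14] for related decay estimates and [7, 10, 13] for degenerating conformal classes.

### What is new

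1. The three-circle argument is replaced by a pointwise identity (Lemma 2) and one integration by parts (Proposition 3). The potentials involved are Rivière's [17]. The new step is to treat them as a single conformal surface of bounded mean curvature, to which the classical argument of Sacks and Uhlenbeck [18] applies.
2. The rest of the proof is equally elementary. No regularity or compactness theorem for Willmore surfaces, or for immersions with $A\in L^2$, is quoted.
3. Part (c) follows from a constant-coefficient form of the Willmore equation (Lemma 9). Part (c) is stated in [3], but I know of no earlier proof when $\xi_\infty$ is branched, a case that does occur [11]. Marque [12] obtained convergence of finite order across simple minimal bubbles in $\mathbb R^3$.

### What is assumed

We use interior $L^p$ and Schauder estimates, Sobolev inequalities, the mapping properties of the Cauchy transform, and the following classical facts.

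* The density $(|H|^2-K)\,d\mathrm{vol}$ is Möbius invariant. Hence Möbius transformations preserve Willmore immersions, and they preserve $W$ for closed surfaces that remain in $\mathbb R^m$.
* Compactness in moduli space gives, after passing to a subsequence and applying diffeomorphisms, smoothly convergent constant curvature metrics $g_k$ in the given conformal classes. There is then a finite atlas of smoothly convergent $g_k$-conformal charts $\varphi_k$.
* The Green functions of such metrics satisfy $|\nabla_xG_k(x,y)|\le C/\operatorname{dist}(x,y)$ uniformly in $k$ [1, Chapter 4].

## 2. The auxiliary surface

Let $f$ be a conformal immersion of a domain in $\mathbb C$ or in $\mathbb C/2\pi i\mathbb Z$, with coordinate $z=x+iy$. Put
$$e^\lambda=|f_x|=|f_y|,\quad \rho=|f_z|^2=\tfrac12e^{2\lambda},\quad h=e^\lambda|H|,\quad a=e^\lambda|A|,\quad q=e^{-\lambda}|\nabla^2f|.$$
Thus $W=\int h^2\,dx\,dy$, $E=\int a^2\,dx\,dy$ and $h\le a$. Dot and wedge products are extended complex bilinearly, and $|\cdot|$ is the Hermitian norm. The structure equations give
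$$f_z\cdot f_z=0,\quad f_{z\bar z}=\rho H,\quad (f_{zz})^\top=2\lambda_zf_z,\quad-\Delta\lambda=e^{2\lambda}K,\quad q^2=a^2+4|\nabla\lambda|^2.\tag{1}$$

Under a compactly supported variation $X$ we have $\delta(d\mathrm{vol})=\sum_j\partial_jf\cdot\partial_jX\,dx\,dy$ and
$$\delta(|H|^2)\,d\mathrm{vol}=\Big(H\cdot\Delta X-2e^{-2\lambda}\sum_{j,l}(H\cdot A_{jl})\,\partial_lf\cdot\partial_jX\Big)dx\,dy .$$
So $f$ is Willmore exactly when it satisfies the divergence-form equation of [17] (see also [2]):
$$\operatorname{div}T=0,\qquad T_j=\partial_jH+V_j,\qquad V_j=2e^{-2\lambda}\sum_l(H\cdot A_{jl})\,\partial_lf-|H|^2\partial_jf.\tag{2}$$

Assume (2). Locally there is an $\mathbb R^m$-valued map $L$ with $L_x=-T_2$ and $L_y=T_1$. The symmetric matrix $2e^{-2\lambda}H\cdot A_{jl}-|H|^2\delta_{jl}$ has trace $2|H|^2$. Therefore $\frac12(V_1+iV_2)=bf_z+|H|^2f_{\bar z}$ for some complex function $b$, and
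$$Z:=L-iH\qquad\text{satisfies}\qquad Z_{\bar z}=i\,(bf_z+|H|^2f_{\bar z}).\tag{3}$$

**Lemma 2.** *Locally there is a map $Q$ with values in $\mathbb R\oplus\Lambda^2\mathbb R^m$ such that $Q_z=(Z\cdot f_z,\ Z\wedge f_z)$. It satisfies*
$$Q_x\cdot Q_y=0,\qquad|Q_x|=|Q_y|=e^\lambda|Z|\ge h,\qquad|\Delta Q|=2h\,|Q_y|.\tag{4}$$

*Proof.* Let $\omega=(Z\cdot f_z,Z\wedge f_z)$ and $\tau=e^{-2\lambda}f_x\wedge f_y$. Since $f_{\bar z}\wedge f_z=-i\rho\tau$, equations (1) and (3) give
$$\omega_{\bar z}=\rho\,\big(L\cdot H,\ L\wedge H+|H|^2\tau\big).$$
This is real, so the form $2\operatorname{Re}(\omega\,dz)$ is closed. Let $Q$ be a primitive.

Lagrange's identity gives $\omega\cdot\omega=(Z\cdot Z)(f_z\cdot f_z)=0$, so $Q$ is weakly conformal. Its Hermitian version gives
$$|\omega|^2=|Z\cdot f_z|^2+\rho|Z|^2-|Z\cdot f_{\bar z}|^2=\rho|Z|^2,$$
because $Z\cdot f_z=L\cdot f_z$ and $Z\cdot f_{\bar z}=L\cdot f_{\bar z}$ are conjugate. Also $|Z|^2=|L|^2+|H|^2$.

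Finally, $L\wedge H\perp\tau$ because $H$ is normal. Hence $|\omega_{\bar z}|^2=\rho^2(|L|^2|H|^2+|H|^4)$, and $|\Delta Q|=4\rho|H||Z|=2h|Q_y|$. ∎

Call a conformal Willmore immersion of an annulus or cylinder **exact** if $L$ and $Q$ are single-valued. Adding a constant $c$ to $L$ adds $(c\cdot f,c\wedge f)$ to $Q$, so the choice of $L$ does not matter.

The restriction of a Willmore *disc* to an annulus is exact. Exactness means that certain periods vanish. It is preserved by holomorphic changes of coordinate, by translations and dilations of $\mathbb R^m$, and by $C^\infty_{\rm loc}$ convergence to an immersion.

## 3. The neck estimate

Write $\Gamma[\alpha,\beta]=\{\alpha\le x\le\beta\}\subset\mathbb C/2\pi i\mathbb Z$.

**Proposition 3.** *Let $f$ be exact on $\Gamma[\alpha,\beta]$. Suppose that, for some integer $d\neq0$,*
$$h\le\tfrac14,\qquad e^\lambda|T|\le1,\qquad|\nabla\lambda-(d,0)|\le\tfrac14.\tag{5}$$
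*Then for $\alpha\le\alpha'\le\beta'\le\beta$, with an absolute constant $C$,*
$$W(f,\Gamma[\alpha',\beta'])\le C\big(e^{(\alpha-\alpha')/2}+e^{(\beta'-\beta)/2}\big).$$

*Proof.* Normalize $L(\beta,0)=0$ if $d>0$, and $L(\alpha,0)=0$ if $d<0$. We have $|\nabla L|\le e^{-\lambda}$, and $e^{-\lambda}$ decreases toward the chosen end at exponential rate at least $3/4$. Integrating along $y=0$ and then around a circle gives $|L|\le Ce^{-\lambda}$. By (4),
$$F(x):=\int_0^{2\pi}|Q_y|^2dy=\int_0^{2\pi}|Q_x|^2dy\le C.$$

Let $Q^*(x)$ be the mean of $Q$ over the circle at $x$, and put
$$P(x)=\int_0^{2\pi}(Q-Q^*)\cdot Q_x\,dy.$$
Wirtinger's inequality says $\int|Q-Q^*|^2dy\le F$, so $|P|\le F$. Since $|\Delta Q|\le\frac12|Q_y|$, it also gives
$$P'=\int_0^{2\pi}\Big(|Q_x-Q^*_x|^2+|Q_y|^2+(Q-Q^*)\cdot\Delta Q\Big)dy\ \ge\ \tfrac12F\ \ge\ \tfrac12|P|.$$
Thus $e^{x/2}P$ and $e^{-x/2}P$ are both nondecreasing. As $h\le|Q_y|$,
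$$W(f,\Gamma[\alpha',\beta'])\le\int_{\alpha'}^{\beta'}F\le2P(\beta')-2P(\alpha')\le2e^{(\beta'-\beta)/2}F(\beta)+2e^{(\alpha-\alpha')/2}F(\alpha).\qquad∎$$

## 4. Compactness

We write $D_r(z)$ for discs, and $D_r=D_r(0)$. Constants may depend on $m$.

**Lemma 4.** *Let $p>2$. Let $f\in W^{2,p}(D_1)$ be conformal, with $\lambda$ bounded, and satisfy (2) in distributions. Then $f$ is smooth. Its derivatives obey interior bounds depending only on their order and on $p$, $\|\lambda\|_\infty$ and $\|\nabla^2f\|_p$.*

*Proof.* We have $\Delta H=-\operatorname{div}V$ and $\Delta f=|\nabla f|^2H$. Here $V$ is a smooth function of $(\nabla f,\nabla^2f)$ with $|V|\le C|\nabla^2f|^2$. So $H\in W^{1,p/2}_{\rm loc}$.

If $p<4$, it follows that $f\in W^{2,p'}_{\rm loc}$ with $\frac12-\frac1{p'}=2(\frac12-\frac1p)$. If $p=4$, any finite $p'$ will do. After finitely many steps $p>4$, so $H$ is Hölder continuous and $f\in C^{2,\gamma}_{\rm loc}$. From then on, $f\in C^{l,\gamma}$ gives $V\in C^{l-2,\gamma}$, then $H\in C^{l-1,\gamma}$, then $f\in C^{l+1,\gamma}$. ∎

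Since $q$ controls $\nabla\lambda$, normalizing $f=0$ and $\lambda=0$ at one point gives the following.

> **(C)** Let $f_k$ be conformal Willmore immersions on domains exhausting a connected surface, with $q_k$ locally uniformly bounded. After translations and dilations of $\mathbb R^m$, a subsequence converges in $C^\infty_{\rm loc}$ to a conformal Willmore immersion.

We will have at our disposal the scale-invariant bound
$$\int_{D_r(z)}|\nabla\lambda|\le\Lambda r\qquad\text{for every disc }D_r(z)\text{ in the domain}.\tag{6}$$
With it, $\varepsilon$-regularity follows by point-picking as in [19].

**Lemma 5.** *For each $\Lambda$ there is $\varepsilon_0>0$ with the following property. If a conformal Willmore immersion of $D_r(z)$ satisfies (6) and $E\le\varepsilon_0$, then $r\,q(z)\le1/\varepsilon_0$.*

*Proof.* Otherwise there are $f_k$ on $D_2$ satisfying (6), with $E(f_k)\to0$ and $q_k(0)\to\infty$. Let $z_k$ maximize $(1-|z|)q_k(z)$ on $\overline{D_1}$. The maps $f_k(z_k+z/q_k(z_k))$ have $q(0)=1$, and they have $q\le2$ on discs of radius $\frac12(1-|z_k|)q_k(z_k)\to\infty$.

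By (C) we obtain a limit on $\mathbb C$ that satisfies (6), $q(0)=1$ and $a=0$. Its $\lambda$ is harmonic, so the mean value property gives $|\nabla\lambda(0)|\le\Lambda/(\pi r)$ for all $r$. Then $q(0)=0$ by (1), a contradiction. ∎

Next we verify the hypotheses of Proposition 3. The flat model in this argument also appears in [9].

**Lemma 6.** *For each $M$ there are $\varepsilon_1,\ell>0$ with the following property. If a conformal Willmore immersion of $\Gamma[\alpha-\ell,\beta+\ell]$ has $q\le M$ and $E\le\varepsilon_1$, then (5) holds on $\Gamma[\alpha,\beta]$ for some integer $d\ne0$.*

*Proof.* It suffices to prove (5) at each point, since $d$ is then constant by continuity. If this fails, there are $f_k$ on $\Gamma[-k,k]$, with $q_k\le M$ and $E(f_k)\to0$, that violate (5) at $z=0$ for every nonzero integer $d$.

By (C) we obtain a limit on the whole cylinder with $A=0$, hence with $h=0$ and $T=0$. Its $\nabla\lambda$ is bounded and harmonic, so $d:=2\lambda_z$ is constant. By (1), $f_z=e^{dz}c$ for a vector $c\ne0$. Periodicity of $f_z$ forces $d\in\mathbb Z$, so $\nabla\lambda=(d,0)$. If $d=0$, then $f_y$ is a nonzero constant, which contradicts the periodicity of $f$. Thus $f_k$ satisfies (5) at $0$ for large $k$, a contradiction. ∎

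**Corollary 7.** *For each $M$ there are $\varepsilon_2,C>0$ with the following property. If $f$ is exact on $\{r\le|z|\le R\}$, with $|z|q\le M$ and $E\le\varepsilon_2$, then*
$$W(f,\{r'\le|z|\le R'\})\le C\big(\sqrt{r/r'}+\sqrt{R'/R}\big)\qquad(r\le r'\le R'\le R).$$

*Proof.* In the coordinate $\log z$ we have $q\le M+2$, by (1). Apply Lemma 6 and Proposition 3. If $r'<e^\ell r$ or $R'>e^{-\ell}R$, the estimate follows instead from $W\le E\le\varepsilon_2$. ∎

## 5. Punctures

**Lemma 8.** *Let $f$ be exact on a punctured disc about $0$, with $E(f)<\infty$ and $|z|q$ bounded. Then near $0$*
$$f_z=z^{d-1}\phi,\qquad d\in\mathbb Z\setminus\{0\},\quad\phi\in W^{1,9/4},\quad\phi(0)\neq0,\tag{7}$$
*and*
$$\lim_{r\to0}\int_{|z|=r}\partial_r\lambda\,ds=2\pi(d-1).\tag{8}$$
*If $d=1$, then $f$ extends across $0$ as a smooth Willmore immersion.*

*Proof.* Shrink the disc so that Corollary 7 applies, and let the inner radius tend to $0$. This gives $\int_{D_r}h^2\le Cr^{1/2}$. Since $h\le C/|z|$, we get $\int_{D_r\setminus D_{r/2}}h^{9/4}\le Cr^{1/4}$. Summing over dyadic annuli shows $h\in L^{9/4}$.

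We now use Carleman's similarity principle (cf. [5]). By (1), $(f_z)_{\bar z}=Bf_z$, where $Bv=(v\cdot f_{\bar z})H$ and $\|B\|\le h$. The Cauchy transform $\mathcal C$ of $D_r$ is a right inverse of $\partial_{\bar z}$. It maps $L^{9/4}$ into $W^{1,9/4}$, and into $C^0$ with norm $O(r^{1/9})$. For small $r$, the contraction principle therefore solves $N=I+\mathcal C(BN)$, with $N\in W^{1,9/4}$ a matrix function uniformly close to $I$.

Since $N_{\bar z}=BN$, the map $N^{-1}f_z$ is holomorphic off $0$. It is meromorphic at $0$, because $|\nabla\lambda|\le C/|z|$ gives $|f_z|\le C|z|^{-C}$. This proves (7) for some $d\in\mathbb Z$. In the coordinate $\log z$ the logarithmic conformal factor is $d\log|z|+O(1)$, so Lemma 6 shows that $d\ne0$.

The limit in (8) exists because $\Delta\lambda\in L^1$. Its value follows from $\lambda=(d-1)\log|z|+O(1)$.

Let $d=1$. Then $f\in W^{2,9/4}$ and $\lambda$ is bounded. The distribution $\mathcal T=\Delta H+\operatorname{div}V$ is supported at $0$. Let $\chi_r(z)=\chi(z/r)$, where $\chi$ is a radial cutoff supported in $D_1$ and equal to $1$ near $0$. The flux of $T$ through each circle is $\oint dL=0$, so $\mathcal T(\chi_r)=0$. Hence for every test function $u$,
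$$|\mathcal T(u)|=\big|\mathcal T\big(\chi_r(u-u(0))\big)\big|\le C\int_{D_r}\Big(\frac{|H|}r+|V|\Big)\longrightarrow0\qquad(r\to0),$$
because $H\in L^2$ and $V\in L^1$. So $\mathcal T=0$, and Lemma 4 applies. ∎

Integrating (7), and using $\phi(0)\cdot\phi(0)=0$, we find $\kappa>0$ such that
$$|f-c|\sim\kappa|z|^d,\qquad e^\lambda\sim\kappa|d|\,|z|^{d-1}\qquad(z\to0).\tag{9}$$
If $d>0$, then $f$ extends continuously, $c=f(0)$, and (9) shows that a small disc about $0$ has density $d$ at $c$. If $d<0$, then $c$ is arbitrary and $|f|\to\infty$. In this case we call the puncture an *end*.

## 6. Proof of Theorem 1(a) and (b)

**Step 1: uniform bounds.** Fix $g_k$ and the charts $\varphi_k$ as in Section 1, and absorb $\psi_k$ into $\Phi_k$. Every Möbius image of $\Phi_k$ that lies in $\mathbb R^m$ has $E=4W(\Phi_k)-4\pi\chi(\Sigma)\le C$. Write its metric as $e^{2u}g_k$. Then $-\Delta_{g_k}u=e^{2u}K-K_{g_k}$ is bounded in $L^1$, since $|K|\le\frac12|A|^2$.

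By Green's formula, the integral of $|\nabla u|$ over any ball of radius $r$ is at most $Cr$. So (6) holds in our charts, with one constant $\Lambda$ for all $k$ and all these Möbius images.

Take $\varepsilon_0$ from Lemma 5, and $\varepsilon_2$ from Corollary 7 with $M=2/\varepsilon_0$. Put $\varepsilon=\min(\varepsilon_0,\varepsilon_2,1)$.

**Step 2: limits.** Consider a sequence of Möbius images of $\Phi_k$. We view it either on $\Sigma$, or in rescaled charts $z\mapsto\varphi_k(z_k+r_kz)$ whose domains exhaust $\mathbb C$. Along a subsequence,
$$|A|^2d\mathrm{vol}\rightharpoonup\mu,\qquad|H|^2d\mathrm{vol}\rightharpoonup\nu.$$
Call a point $\sigma$ *heavy* if $\mu(\{\sigma\})\ge\varepsilon$. There are finitely many heavy points, and near any other point Lemma 5 bounds $q_k$.

By (C), after translations and dilations, a subsequence converges to a conformal Willmore immersion $f$ of $X\setminus S$. In the first case $X=\Sigma$ and $S$ is the set of heavy points. In the second case $X=S^2$ and $S$ also contains $\infty$. In both cases
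$$\text{total mass of }\nu=W(f)+\sum_{\sigma\text{ heavy}}\nu(\{\sigma\}).\tag{10}$$

Lemma 8 applies at every point of $S$. Indeed, $E(f)<\infty$. The map $f$ is exact near each puncture, including $\infty$, because the approximating maps are defined on whole discs. Finally, $f$ satisfies (6), so Lemma 5 on the discs $D_{|z|/2}(z)$ bounds $|z|q$ near the puncture. At $\infty$, passing to the coordinate $1/z$ changes this bound by at most $4$.

**Step 3: inversion.** Choose a point $o\in\mathbb R^m$ that lies neither in the closure of $f(X\setminus S)$ nor on any of the normalized closed surfaces of Step 2. This is possible because, by (9) and $m\ge3$, we are excluding a null set. Let $\iota(v)=(v-o)/|v-o|^2$.

The map $\hat f=\iota\circ f$ is again a limit of Möbius images of $\Phi_k$. So Lemma 8 applies at its punctures, for the reasons given in Step 2. Since $\hat\lambda=\lambda-2\log|f-o|$, (9) shows that each exponent $d$ becomes $|d|$. Hence $\hat f$ is a branched Willmore immersion of $X$. Its preimages of $0$ are the ends of $f$, so its density at $0$ is $\theta=\sum_{\rm ends}|d|$.

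The invariance of $(|H|^2-K)\,d\mathrm{vol}$, the divergence theorem and (8) give
$$W(\hat f)-W(f)=-\int_{X\setminus S}\Delta(\hat\lambda-\lambda)=2\pi\sum_S(|d|-d)=4\pi\theta.\tag{11}$$

Applying Steps 2 and 3 to $\Phi_k$ on $\Sigma$ produces $\xi_k$ and $\xi_\infty=\hat f$. This proves (a).

**Step 4: bubbles.** Let $f_k$ be $\xi_k\circ\varphi_k$ or a rescaling of it, and let $\sigma$ be a heavy point of this sequence. A *bubble* at $\sigma$ is a limit, as in Step 2, of $f_k(z_k+r_kz)$ with $z_k\to\sigma$ and $r_k\to0$.

*Claim. Along a subsequence, $\nu(\{\sigma\})$ is the sum of the Willmore energies of finitely many bubbles at $\sigma$.*

Let $E_0=\mu(\{\sigma\})$. We use induction on $\lfloor2E_0/\varepsilon\rfloor$, choosing the scale in the manner of [15]. Take $\sigma=0$, and fix a small $\delta$ with $\mu(\overline{D_{2\delta}}\setminus\{0\})<\varepsilon/2$. Among the closed discs in $\overline{D_{2\delta}}$ on which $E(f_k)\ge E_0-\varepsilon/2$, let $\overline{D_{r_k}(z_k)}$ have the least radius.

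Every fixed small disc about $0$ competes for large $k$, so $r_k\to0$. Every limit point of $z_k$ is then an atom of $\mu$ of mass at least $\varepsilon/2$, so $z_k\to0$.

For large $k$ we have $E(f_k,D_{2\delta})<E_0+\varepsilon/2$. Therefore
$$E(f_k,\{r_k<|z-z_k|<\delta\})\le\varepsilon .$$
Lemma 5 gives $|z-z_k|\,q_k\le2/\varepsilon_0$ for $2r_k\le|z-z_k|\le\delta/2$. The map $f_k$ is exact there, since it is defined on a disc. By Corollary 7, for large $R$,
$$\limsup_{k\to\infty}W\big(f_k,\{Rr_k\le|z-z_k|\le1/R\}\big)\le C_\delta R^{-1/2}.\tag{12}$$

Apply Step 2 to $f_k(z_k+r_kz)$. This gives measures $\mu',\nu'$ on $\mathbb C$ and a bubble $\Psi$. By (12) and (10),
$$\nu(\{0\})=\nu'(\mathbb C)=W(\Psi)+\sum_{\sigma'\text{ heavy for }\mu'}\nu'(\{\sigma'\}).$$
Every atom of $\mu'$ has mass at most $E_0-\varepsilon/2$, since otherwise a disc of radius $r_k/2$ would compete. So the induction hypothesis applies to each $\sigma'$, if there are any. The claim follows.

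Now (10) for $\xi_k$ gives finitely many bubbles $\Psi_j$ with
$$\lim W(\Phi_k)=W(\xi_\infty)+\sum_jW(\Psi_j).\tag{13}$$
Discard those with $A\equiv0$, which contribute nothing. The remaining bubbles without ends are the $\eta_s$. For a bubble $\Psi$ with ends, let $\zeta_t$ be its inversion from Step 3. Then $W(\Psi)=W(\zeta_t)-4\pi\theta_t$ by (11). This proves (b). ∎

**Remark.** As in [3], the necks carry no $E$-energy either. On the annulus in (12), let $k\to\infty$ and then $R\to\infty$. By the divergence theorem and (8), $\int K\,d\mathrm{vol}$ tends to an element of $2\pi\mathbb Z$. Its absolute value is at most $\varepsilon/2$, so the limit is $0$. Now use $E=4W-2\int K\,d\mathrm{vol}$.

## 7. Proof of Theorem 1(c)

We work in the complexified Clifford algebra of $\mathbb R^m$, in which $vw=v\cdot w+v\wedge w$ for vectors $v,w$. A bar denotes complex conjugation of coefficients. Define
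$$u=\begin{pmatrix}Z\\1\end{pmatrix},\qquad v=(1,\,-Z),\qquad\mathcal B=u\,f_z\,v=\begin{pmatrix}Zf_z&-Zf_zZ\\ f_z&-f_zZ\end{pmatrix}.$$
This matrix is analogous to the Hopf field of a Bäcklund transform in the quaternionic theory [4].

**Lemma 9.** *For a conformal Willmore immersion, $\mathcal B_{\bar z}=\frac i4\big(\mathcal B\bar{\mathcal B}-\bar{\mathcal B}\mathcal B\big)$.*

*Proof.* We have $f_zf_z=0$ and $f_zf_{\bar z}+f_{\bar z}f_z=2\rho$. The vector $H$ anticommutes with $f_z$ and $f_{\bar z}$. Since $v\bar u=2iH=-\bar vu$,
$$\tfrac i2\big(\mathcal B\bar{\mathcal B}-\bar{\mathcal B}\mathcal B\big)=uHf_zf_{\bar z}\bar v+\bar uHf_{\bar z}f_zv.$$
Substituting $\bar Z=Z+2iH$ turns the right side into
$$2\Big[\,u\,\rho H\,v+u\,f_z\,\big(0,\,-i|H|^2f_{\bar z}\big)+\begin{pmatrix}i|H|^2f_{\bar z}\\0\end{pmatrix}f_z\,v\,\Big].$$
By (1) and (3) this equals $2\mathcal B_{\bar z}$, since the terms containing $b$ have the factor $f_zf_z$. ∎

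Fix a point of $S$ and place it at $0$ in a chart. Let $f_k=\xi_k\circ\varphi_k$ on a small disc about $0$, so that $f_k$ converges smoothly off $0$.

**Suppose that $W(\Phi_k)\to W(\xi_\infty)$.** Then $\nu(\{0\})=0$. Normalize $L_k$ to vanish at a fixed point other than $0$. Then $\mathcal B_k$ converges smoothly off $0$.

Let $\chi$ be a cutoff supported in $D_r$ and equal to $1$ near $0$. If $w$ is smooth and $|w_{\bar z}|\le\gamma|w|$, then the Cauchy formula and the Hardy–Littlewood–Sobolev inequality give
$$\|\chi w\|_6\le C\|(\chi w)_{\bar z}\|_{3/2}\le C\|\gamma\|_{L^2(D_r)}\|\chi w\|_6+C\|\chi_{\bar z}w\|_{3/2},$$
with $C$ independent of $r$. So if $\|\gamma\|_{L^2(D_r)}$ is small, bounds for $w$ away from $0$ give an $L^6$ bound near $0$.

Apply this first to $w=\partial_zQ_k$ and $\gamma=h_k$, using (4) and $\nu(\{0\})=0$. It bounds the diagonal entries of $\mathcal B_k$ in $L^6$ near $0$. These entries are therefore uniformly small in $L^2(D_r)$ for small $r$.

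By Lemma 9, each off-diagonal entry $w$ satisfies $|w_{\bar z}|\le C|\partial_zQ_k|\,|w|$. A second application bounds all of $\mathcal B_k$ in $L^6$ near $0$.

Lemma 9 now bounds $\mathcal B_k$ locally in $W^{1,3}$. Since $W^{l,3}$ is an algebra for $l\ge1$, induction bounds it locally in every $W^{l,3}$. One entry of $\mathcal B_k$ is $\partial_zf_k$, so $f_k$ converges smoothly across $0$.

**Conversely, suppose that $\xi_k\to\xi_\infty$ in $C^\infty(\Sigma)$.** By (13), it suffices to show that every bubble $\Psi$ at $0$ is harmonic.

By (9), the smooth limit of $f_k$ has a nonzero derivative of some order $d\ge1$ at $0$. Taylor's formula gives
$$f_k(z_k+r_kz)-f_k(z_k)=P_k(z)+O(r_k^{d+1})\qquad\text{in }C^1_{\rm loc}(\mathbb C).$$
Here $P_k$ is a polynomial in $z,\bar z$ of degree at most $d$, with $P_k(0)=0$ and coefficient norm $\|P_k\|\ge c\,r_k^d$ for some $c>0$. After division by $\|P_k\|$, a subsequence converges to a nonconstant polynomial $P$. The gradients of $P$ and $\Psi$ are limits of positive multiples of the same sequence, so they are proportional. Hence $\Psi=\sum c_{jl}z^j\bar z^l$ is a polynomial, with $c_{lj}=\overline{c_{jl}}$.

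Conformal polynomial maps are harmonic (cf. [16]). Indeed, suppose not, and let $n$ be the largest value of $j+l$ with $j,l\ge1$ and $c_{jl}\ne0$. The coefficient of $z^{n-2}\bar z^n$ in $\Psi_z\cdot\Psi_z$ is
$$\sum_{j=1}^{n-1}\sum_{l=0}^nj(n-j)\,c_{jl}\cdot c_{n-j,n-l}=\sum_{j=1}^{n-1}j(n-j)\,|c_{j,n-j}|^2>0,$$
because one of the two factors vanishes unless $j+l=n$. This contradicts $\Psi_z\cdot\Psi_z=0$. So $W(\Psi)=0$, and the proof of Theorem 1 is complete. ∎

## References

1. T. Aubin, *Some Nonlinear Problems in Riemannian Geometry*, Springer, 1998.
2. Y. Bernard, *Noether's theorem and the Willmore functional*, arXiv:1409.6894.
3. Y. Bernard and T. Rivière, *Energy quantization for Willmore surfaces and applications*, Ann. of Math. 180 (2014), 87–136; arXiv:1106.3780.
4. F. Burstall, D. Ferus, K. Leschke, F. Pedit and U. Pinkall, *Conformal Geometry of Surfaces in $S^4$ and Quaternions*, Lecture Notes in Math. 1772, Springer, 2002.
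5. A. Floer, H. Hofer and D. Salamon, *Transversality in elliptic Morse theory for the symplectic action*, Duke Math. J. 80 (1995), 251–292.
6. E. Kuwert and R. Schätzle, *The Willmore flow with small initial energy*, J. Differential Geom. 57 (2001), 409–441; *Removability of point singularities of Willmore surfaces*, Ann. of Math. 160 (2004), 315–357.
7. P. Laurain and T. Rivière, *Energy quantization of Willmore surfaces at the boundary of the moduli space*, arXiv:1606.08004.
8. Y. Li and W. Qi, *Three-circle inequalities for almost harmonic functions on cylinders*, arXiv:2610.23648.
9. Y. Li and H. Yin, *3-circle theorem for Willmore surface I*, J. Lond. Math. Soc. (2) 111 (2025), e70165; arXiv:2406.02828.
10. Y. Li, H. Yin and J. Zhou, *3-circle theorem for Willmore surfaces II: degeneration of the complex structure*, arXiv:2411.06453.
11. N. Marque, *Minimal bubbling for Willmore surfaces*, arXiv:1906.00248.
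12. N. Marque, *An $\varepsilon$-regularity result with mean curvature control for Willmore immersions and application to minimal bubbling*, arXiv:1904.05215.
13. D. Martino, *Energy quantization for Willmore surfaces with bounded index*, arXiv:2305.08668.
14. A. Michelat and T. Rivière, *Morse index stability of Willmore immersions I*, arXiv:2306.04608.
15. T. Parker, *Bubble tree convergence for harmonic maps*, J. Differential Geom. 44 (1996), 595–633.
16. D. Pérez Fernández, *Conformal polynomial parameterizations*, preprint, 2012.
17. T. Rivière, *Analysis aspects of Willmore surfaces*, Invent. Math. 174 (2008), 1–45.
18. J. Sacks and K. Uhlenbeck, *The existence of minimal immersions of 2-spheres*, Ann. of Math. 113 (1981), 1–24.
19. R. Schoen, *Analytic aspects of the harmonic map problem*, in Seminar on Nonlinear Partial Differential Equations, MSRI Publ. 2, Springer, 1984, 321–358.
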